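# Bayesian Multivariate Sparse Functional Principal Components Analysis at Any Rank

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian functional principal components analysis (FPCA) is used for sparse data because it carries the uncertainty in the components into the final inference. We construct a posterior whose credible sets provably have the advertised frequentist coverage. The latent Gaussian process may have any rank, including infinite rank, and needs only slightly more than one derivative. Each subject has a bounded number of visits. Visit times and dropout may depend on earlier outcomes through an unknown, non-smooth rule, and outcomes may be continuous or counts. We prove that (1) the whole posterior is asymptotically Gaussian in total variation; (2) simultaneous credible bands for the mean and eigenfunctions, and intervals for the eigenvalues, have asymptotically exact coverage; (3) the eigenvalues and linear functionals of the mean and eigenfunctions are estimated with the smallest possible asymptotic variance; and (4) trajectory predictions are asymptotically calibrated given a subject's data. The prior requires positive definiteness only of the small covariance matrices that a subject can exhibit, so that covariances of every rank are interior points of one linear model. In an explicit example, the variance of covariance smoothing exceeds the optimum by an arbitrarily large factor.

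## 1 Introduction

In many longitudinal studies, several curves are measured with noise at a few irregular times per subject. No single curve can be reconstructed from its own data, so FPCA pools subjects to learn the mean and the functional principal components (FPCs). Treating the estimated FPCs as known can understate the uncertainty in later analyses (Goldsmith et al., 2013).

Most theory concerns covariance smoothing (Yao et al., 2005). Hall et al. (2006) found the rates for eigenvalues and eigenfunctions, and Yan and Yao (2026) give minimax rates at growing indices. Cai et al. (2026) construct simultaneous bands for sparse data without assuming normality. They require visit times independent of the outcomes, and their conditions for eigenfunction bands call for a covariance of Hölder order above three. When visits depend on past outcomes, Sang et al. (2022) weight the data by an estimated visit intensity.

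Likelihood methods usually fit a covariance of reduced rank (James et al., 2000; Paul and Peng, 2009). Sartini et al. (2025) give a fully Bayesian version for multivariate data, MSFAST, and report good coverage in simulations. Their open questions include non-Gaussian outcomes, the choice of rank, and guarantees for the posterior. Gao and Zhou (2016) prove Bernstein–von Mises theorems for functionals of a covariance matrix from fully observed vectors. We know of no such theorem, and no efficiency theory, for sparse FPCA with unrestricted rank.

We supply both, for a new prior. A covariance with small or zero eigenvalues lies on the boundary of the positive semidefinite cone, where the usual Gaussian approximation to a posterior is unavailable. With few visits and noisy measurements, however, the likelihood remains well defined some distance outside this cone. We place the prior on that larger set and compute the FPCs from each posterior draw. The number of components then plays no part in fitting the model.

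Several ingredients are borrowed. Likelihood inference may ignore a visit rule that depends only on observed data (Rubin, 1976; Lipsitz et al., 2002). Linear covariance models go back to Anderson (1973). Cai and Yuan (2010) exploited the tensor-product smoothness of the covariance of smooth paths, and a hyperbolic truncation like ours appears in arXiv:2612.19308. The use of a logarithmic Sobolev inequality for Gaussian approximation of posteriors follows Kasprzak et al. (2022) and Katsevich (2023).

Section 2 gives the model and prior, Section 3 the results, and Section 4 an example. Section 5 discusses limitations. All proofs are in the Supplementary Material.

## 2 Methods

### 2.1 Data and Visit Process

We observe $n$ independent, identically distributed subjects. Each has a latent Gaussian process $X:[0,1]\to\mathbb R^P$ with mean $\mu_0$ and matrix-valued covariance kernel $\Gamma_0(t,t')$. The eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and FPCs $\phi_k$ are those of $\Gamma_0$ acting on $L^2([0,1];\mathbb R^P)$.

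A *schedule* is a list $T=\{(t_1,A_1),\ldots,(t_J,A_J)\}$ with $1\le J\le m$. Here $A_j$ is the set of variates measured at time $t_j$, taken from a fixed collection $\mathcal A$ of nonempty sets that covers $\{1,\ldots,P\}$. Both $m$ and $P$ are fixed. We write $dT$ for Lebesgue measure in the times and counting measure in $J$ and the $A_j$. Let
$$W_j=\{X(t_j)+\epsilon_j\}_{A_j},\qquad \epsilon_j\sim N(0,\Sigma_\epsilon),$$
with errors independent of each other and of $X$. Each coordinate of $W$ passes independently through a known Markov kernel to give a coordinate of the outcome $Y$. We write $Q(dy\mid w)$ for the product kernel. The usual FPCA model has $Y=W$. A count variate may have $Y\mid W\sim{\rm Poisson}(e^W)$.

The decision to stop, and otherwise the next pair $(t_j,A_j)$, is drawn from a distribution that depends only on the subject's *observed* history. Let $g(T,y)$ be the product of the successive densities and probabilities of these decisions. This function is unknown and is never estimated.

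### 2.2 A Linear Parameter Space

The parameter is $\theta=(\mu,V,\Gamma)$. The kernel satisfies $\Gamma(t,t')=\Gamma(t',t)^\top$ and need not be positive semidefinite. The symmetric matrix $V(t)$ describes covariance within a visit, and its entries are set to zero for pairs of variates that share no set in $\mathcal A$. The other entries of the true $V_0(t)$ are those of $\Gamma_0(t,t)+\Sigma_\epsilon$. Such triples form a Hilbert space $\mathcal G$ under the $L^2$ norm $\|\cdot\|$. We write $\|\cdot\|_\infty$ for the largest supremum norm of an entry.

For a schedule $T$, let $\theta_T$ consist of the vector with blocks $\mu(t_j)_{A_j}$ and the matrix $S_\theta(T)$ with diagonal blocks $V(t_j)_{A_jA_j}$ and off-diagonal blocks $\Gamma(t_j,t_l)_{A_jA_l}$. The map $\theta\mapsto\theta_T$ is linear, and $|\theta_T|$ denotes the Euclidean norm. For a fixed constant $B$, define
$$\Theta=\{\theta\text{ continuous}:\ \|\theta\|_\infty\le B,\ S_\theta(T)\succeq B^{-1}I\text{ for every }T\}.$$
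Writing $N_\eta$ for the normal density with mean and covariance $\eta$, each $\theta\in\Theta$ defines a joint law
$$g(T,y)\,N_{\theta_T}(w)\,dw\,Q(dy\mid w)\,dT. \tag{1}$$

This is a probability law even when $\Gamma$ is indefinite. It can be generated one visit at a time, because the normal law for an initial part of a schedule is a marginal of the law for the whole schedule. At $\theta_0$ it is the true law. We denote its $(T,Y)$-marginal by $\mathbb P_\theta$. The factor $g$ cancels from the posterior.

### 2.3 The Prior

Let $\mathcal S_j$ be the cubic splines on $2^j$ equal intervals and let $\Pi_j$ be the $L^2$ projection onto $\mathcal S_j$, applied entrywise. Put $\Delta_0=\Pi_0$ and $\Delta_j=\Pi_j-\Pi_{j-1}$. Choose $L$ with
$$2^L\asymp\sqrt n\,e^{-\sqrt{\log n}}.$$
Let $\mathcal G_n\subset\mathcal G$ contain the triples for which $\mu$ and $V$ have entries in $\mathcal S_L$ and
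$$\Gamma=\sum_{j+l\le L}\Delta_j\Gamma\Delta_l .$$
Its dimension is $d\asymp L2^L$, whereas the full tensor product has dimension of order $4^L$.

**The prior is uniform on $\Theta_n=\Theta\cap\mathcal G_n$.** We write $\pi_n$ for the posterior and $\bar\theta$ for its mean.

For each draw, $\lambda_k(\theta)$ and $\phi_k(\theta)$ are the $k$th largest positive eigenvalue of $\Gamma$ and its eigenfunction, set to zero if they do not exist. The signs of the drawn and true FPCs are chosen to agree with $\phi_k(\bar\theta)$.

### 2.4 Conditions

Fix $M<\infty$, $s\in(1,4]$, and the number $K$ of components to be reported. Let $H^s$ be the Sobolev space of order $s$.

**(A1)** $E\|X\|_{H^s}^2\le M$ and $M^{-1}I\preceq\Sigma_\epsilon\preceq MI$.

**(A2)** $g\le M$.

**(A3)** There is a set $\mathcal D$ of schedules such that $\int_{\mathcal D}|h_T|^2dT\ge M^{-1}\|h\|^2$ for all $h\in\mathcal G$, and one of the following holds.

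- (a) $Y=W$, and the marginal density $q(T)$ of the schedule is at least $M^{-1}$ on $\mathcal D$.
- (b) $g(T,y)\ge M^{-1}$ for all $T\in\mathcal D$ and all $y$, and each outcome kernel is *complete*: it maps no nonzero finite signed measure to zero.

**(A4)** For $k\le K$, $\lambda_k-\lambda_{k+1}\ge M^{-1}$.

We take $B$ large enough that every $\theta_0$ satisfying (A1) meets the constraints defining $\Theta$ with $B/3$ in place of $B$. Condition (A4) is needed only for statements about eigenvalues and FPCs.

For continuous outcomes, (A3) only asks that every entry of $\theta$ be observed. Suppose the intensity of measurements of variate $p$ at $t$ and variate $p'$ at $t'$ is bounded below for all $p,p',t,t'$. Suppose the same holds at a single visit for each entry of $V$. Then $E|h_T|^2\ge c\|h\|^2$. Schedules with $q(T)<c'$ contribute at most $Cc'\|h\|^2$, and $q\le M$. Thus (A3a) holds with $\mathcal D=\{q\ge c'\}$ for small $c'$, after enlarging $M$.

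In particular, every subject whose first measurement falls below a fixed threshold may leave the study. Inverse weighting is impossible in that case.

The identity and Poisson kernels are complete, so (A3b) covers counts and mixtures of counts with continuous variates. For the Poisson kernel, the generating function of the image of a measure $\rho$ is $\int e^{-(1-z)e^w}\rho(dw)$. Its values for $0<z<1$ determine $\rho$ by uniqueness of Laplace transforms.

## 3 Frequentist Guarantees

Results 1 and 2 hold uniformly over all processes and visit rules satisfying the conditions with given $M$, $s$ and outcome kernels. We write $a\lesssim b$ for $a\le Cb$, and $a\lessapprox b$ for $a\le C(\log n)^Cb$. "With high probability" means with probability tending to one, uniformly over this class.

### 3.1 Shape of the Posterior

Let $\theta_n$ be the projection of $\theta_0$ onto $\mathcal G_n$, and let $\mathcal L(h)$ be the log-likelihood at $\theta_n+h$. Let $I_\theta(h,h)$ be the Fisher information of one subject in direction $h$. Write $I_n$ for the operator on $\mathcal G_n$ defined by $I_{\theta_n}$, and put $\widehat h=(nI_n)^{-1}\nabla\mathcal L(0)$.

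**Result 1.** *Under (A1)–(A3), with high probability,*
$$\big\|\pi_n-N\{\theta_n+\widehat h,\,(nI_n)^{-1}\}\big\|_{TV}+\sqrt n\,\|\bar\theta-\theta_0-\widehat h\|\ \le\ \delta_n:=e^{-\sqrt{\log n}/2}.$$

The approximation covers all measurable sets of means and covariance kernels at once. The second term shows that the spline bias is negligible on the root-$n$ scale.

### 3.2 Credible Bands and Intervals

Bands are formed by projecting posterior draws to a resolution $j$. Changing the resolution does not require a new fit.

**Result 2.** *Assume (A1)–(A4) and fix $\alpha\in(0,1)$. Let $f$ be any one of $\mu,\phi_1,\ldots,\phi_K$, or several of them stacked. Let $j\to\infty$ with $L-j\to\infty$, and let $b_n$ be the posterior $(1-\alpha)$-quantile of $\|\Pi_jf(\theta)-\Pi_jf(\bar\theta)\|_\infty$.*

1. *With high probability $b_n\lesssim(2^j\log n/n)^{1/2}$, and*
$$\Pr\{\|\Pi_jf(\theta_0)-\Pi_jf(\bar\theta)\|_\infty\le b_n\}\to1-\alpha .$$
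2. *If $\|f(\theta_0)-\Pi_jf(\theta_0)\|_\infty=o[\{2^j/(n\log n)\}^{1/2}]$, the band covers $f(\theta_0)$ itself with probability tending to $1-\alpha$.*
3. *The simultaneous intervals obtained from the posterior $(1-\alpha)$-quantile of $\max_{k\le K}|\lambda_k(\theta)-\lambda_k(\bar\theta)|$ have coverage tending to $1-\alpha$. So does the corresponding interval for a single eigenvalue.*

If $f(\theta_0)$ lies in a Hölder ball of order $\beta\in(1/2,4]$, part 2 applies with $2^j\asymp(n\log^2n)^{1/(2\beta+1)}$. The width is then the univariate rate $n^{-\beta/(2\beta+1)}$, up to logarithms. The other components need not be as smooth as $f$.

### 3.3 Efficiency

Fix the true process and visit rule. Let $\psi$ be $\lambda_k$, $\langle u,\mu\rangle$ or $\langle u,\phi_k\rangle$, with $k\le K$ and fixed $u\in L^2$. Suppose its gradient $\dot\psi\in\mathcal G$ at $\theta_0$ is nonzero, and define
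$$v=\sup_{h\ne0}\frac{\langle\dot\psi,h\rangle^2}{I_{\theta_0}(h,h)}. \tag{2}$$

Let $\mathcal N_\varepsilon$ contain the parameters with $\|\theta-\theta_0\|_\infty\le\varepsilon$ that arise from a Gaussian process with $E\|X\|^2_{H^s}\le M+\varepsilon$ and the same noise covariance. Every covariance in $\mathcal N_\varepsilon$ is positive semidefinite.

**Result 3.** *Under (A1)–(A4), $0<v<\infty$ and*
$$\sqrt n\{\psi(\bar\theta)-\psi(\theta_0)\}\rightsquigarrow N(0,v).$$
*The posterior law of $\sqrt n\{\psi(\theta)-\psi(\bar\theta)\}$ has the same weak limit, in probability. For every sufficiently small $\varepsilon>0$,*
$$\liminf_{n\to\infty}\ \inf_{\widehat\psi}\ \sup_{\theta\in\mathcal N_\varepsilon}\ nE_\theta\{\widehat\psi-\psi(\theta)\}^2\ \ge\ v,$$
*even among estimators that know $g$ and $\Sigma_\epsilon$.*

In this local minimax sense, nothing is lost by allowing indefinite kernels, by separating $V$ from $\Gamma$, or by leaving the visit rule unmodeled.

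### 3.4 Prediction

Consider a new subject with data $(T,Y)$ and a target $X^{(p)}(t)$. Given $\theta$, draw $W$ from its conditional law under (1). Then draw the target from the usual Gaussian conditional distribution given $W$, replacing a negative conditional variance by zero. Averaging over $\pi_n$ gives the posterior predictive law.

**Result 4.** *Assume (A1)–(A3), and fix a true model and a target with positive variance. The total variation distance between the posterior predictive law and the true conditional law of $X^{(p)}(t)$ given $(T,Y)$ tends to zero in probability.*

## 4 Example: the Cost of Covariance Smoothing

Take $P=1$, $Y=W$, two independent uniform visit times, noise variance $\sigma^2$, and $X(t)\equiv\xi\sim N(0,1)$. Let $u$ be bounded with $\int u=0$ and $\int u^2=1$, and let $\psi=\langle u,\phi_1\rangle$. The derivative of $\psi$ maps a perturbation $\Gamma_h$ of the kernel to $\iint u(t)\Gamma_h(t,t')\,dt\,dt'$.

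Least-squares smoothing of the off-diagonal products has influence function $\tfrac12(Y_1Y_2-1)\{u(t_1)+u(t_2)\}$. Its variance is
$$\tfrac12\{1+(1+\sigma^2)^2\}\ge1 .$$

Now consider the statistic
$$U=\tfrac12(Y_1-Y_2)\{u(t_1)Y_2-u(t_2)Y_1\}.$$
The terms involving $V$ drop out of its expectation because $\int u=0$, leaving $E_\theta U=\iint u(t)\{\Gamma(t,t')+\mu(t)\mu(t')\}\,dt\,dt'$. This has the same derivative as $\psi$ at $\theta_0$. The Cramér–Rao inequality therefore gives
$$v\le EU^2=\tfrac12E\{(Y_1-Y_2)^2Y_2^2\}=\sigma^2+2\sigma^4 .$$
The ratio of the two asymptotic variances tends to infinity as $\sigma\to0$. The posterior obtains this gain without being told that the rank is one.

## 5 Discussion

One posterior gives exact asymptotic coverage and optimal variance for sparse FPCA at every rank, with no model for the visit rule. The constants in the proofs do not involve the eigenvalues beyond those being reported.

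The results have limits. They concern the prior of Section 2.3 and do not establish validity of the reduced-rank MSFAST prior. The latent process must be Gaussian, and visits may not depend on unobserved values. Bands for an unprojected function need the undersmoothing in Result 2. We have not studied computation or finite-sample performance.

Three questions remain: (1) whether the condition $s>1$ can be weakened when the visit rule is non-smooth; (2) what happens when $m$ or $P$ grows with $n$; and (3) how to choose the resolution of a band from the data.

# SUPPLEMENTARY MATERIAL

## S1 Spline Approximation

We use the following standard facts (DeVore and Lorentz, 1993; Douglas et al., 1975). For $f\in\mathcal S_j$,
$$\|f\|_\infty\lesssim2^{j/2}\|f\|,\qquad\|f'\|_\infty\lesssim2^j\|f\|_\infty .$$
For $f\in H^s$ with $s\le4$, $\|f-\Pi_jf\|\lesssim2^{-js}\|f\|_{H^s}$. On a Hölder ball of order $\beta\le4$, $\|f-\Pi_jf\|_\infty\lesssim2^{-j\beta}$.

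**Lemma 1.** *For $h\in\mathcal G_n$, $\|h\|_\infty\lesssim\sqrt d\,\|h\|$, and $\|h\|_\infty$ is at most twice the maximum over a fixed grid of $O(4^L)$ points. Moreover, $\|\theta_n-\theta_0\|^2\lesssim L2^{-2Ls}$ and $\|\theta_n-\theta_0\|_\infty\to0$.*

*Proof.* The blocks $\Delta_j\Gamma\Delta_l$ are orthogonal. The supremum norm of each is at most $C2^{(j+l)/2}$ times its $L^2$ norm. Since $\sum_{j+l\le L}2^{j+l}\lesssim d$, Cauchy–Schwarz gives the first bound. The derivative bound gives the grid statement.

Let $\widetilde X=X-\mu_0$. The block $\Delta_j\Gamma_0\Delta_l$ is a cross-covariance, so
$$\|\Delta_j\Gamma_0\Delta_l\|^2\le E\|\Delta_j\widetilde X\|^2\,E\|\Delta_l\widetilde X\|^2\lesssim2^{-2(j+l)s}.$$
Summing over $j+l>L$ gives the $L^2$ bound. The supremum norm of the remainder is at most $C\sum_{j+l>L}2^{(j+l)(1/2-s)}\to0$. Finally, $\mu_0$ and $V_0$ are bounded in $H^s$, because $H^s$ is an algebra, so their remainders satisfy the same bounds. ∎

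The choice of $L$ and the assumption $s>1$ imply that, for every fixed $C$,
$$(\log n)^C\,d/\sqrt n=o(\delta_n),\qquad\sqrt n\,\|\theta_n-\theta_0\|=o(\delta_n). \tag{S1}$$
For large $n$, $\Theta_n$ contains all points of $\mathcal G_n$ within a fixed supremum-norm distance of $\theta_n$.

## S2 Distance and Information under an Unknown Visit Rule

Let $H$ denote Hellinger distance.

**Lemma 2.** *For $\theta,\theta'\in\Theta$ and $h\in\mathcal G$,*
$$H(\mathbb P_\theta,\mathbb P_{\theta'})\asymp\|\theta-\theta'\|,\qquad I_\theta(h,h)\asymp\|h\|^2 .$$
*Also, $\sup_{\|h\|=1}|I_\theta(h,h)-I_{\theta'}(h,h)|\to0$ as $\|\theta-\theta'\|_\infty\to0$.*

*Proof.* There are finitely many patterns $(A_1,\ldots,A_J)$, so we may treat one at a time. All values $\theta_T$ lie in a compact convex set $\mathcal K$ of means and positive definite covariances. On $\mathcal K$, the density $N_\eta$, its first three derivatives in $\eta$, and $|DN_\eta|^2/N_\eta$ have a common integrable bound $\bar N$.

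For integrable $f$, let $Qf$ be the density of $\int Q(\cdot\mid w)f(w)\,dw$ with respect to a dominating measure $\nu$. In case (a), $\nu$ is Lebesgue measure and $Qf=f$. In case (b), take $\nu$ to be the image under $Q$ of the standard normal law. Put $p_\eta=QN_\eta$. Then $\mathbb P_\theta$ has density $g(T,y)p_{\theta_T}(y)$.

Consider the family
$$\mathcal F=\Big\{\int_0^1DN_{\eta+x(\eta'-\eta)}[e]\,dx:\ \eta,\eta'\in\mathcal K,\ |e|=1,\ \eta'-\eta=|\eta'-\eta|\,e\Big\}.$$
It is a continuous image of a compact set, and hence compact in $L^1$. Its members are the quotients $(N_{\eta'}-N_\eta)/|\eta'-\eta|$ and the derivatives $DN_\eta[e]$. Each is real analytic and not identically zero, and is therefore nonzero almost everywhere. We claim that
$$\int g(T,y)\,|Qf(y)|\,d\nu(y)\ge c>0\qquad(T\in\mathcal D,\ f\in\mathcal F), \tag{S2}$$
with $c$ independent of the visit rule.

In case (a), suppose this fails. Then there are functions $0\le g_i\le M$ with $\int g_i\bar N\ge1/M$, and $f_i\to f$ in $\mathcal F$, such that $\int g_i|f_i|\to0$. It follows that $\int g_i|f|\to0$. For every $x>0$,
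$$\frac1M\le x\int g_i|f|+M\int\bar N\,\mathbb 1\{\bar N>x|f|\}.$$
Letting $i\to\infty$ and then $x\to\infty$ gives a contradiction.

In case (b), the product kernel $Q$ is complete, as one sees by applying completeness to one coordinate at a time. Hence $f\mapsto\int|Qf|\,d\nu$ is continuous and positive on the compact set $\mathcal F$. The bound $g\ge1/M$ now gives (S2).

By Cauchy–Schwarz, (A2) and (S2), for $T\in\mathcal D$,
$$\int g(\sqrt{p_\eta}-\sqrt{p_{\eta'}})^2d\nu\ge\frac{(\int g|p_\eta-p_{\eta'}|\,d\nu)^2}{4M}\gtrsim|\eta-\eta'|^2,$$
$$\int g\,\frac{(Dp_\eta[e])^2}{p_\eta}\,d\nu\ge\frac{(\int g|Dp_\eta[e]|\,d\nu)^2}{M}\gtrsim|e|^2 .$$
Integrating over $\mathcal D$ and using (A3) proves both lower bounds.

For the upper bounds, use $g\le M$ and $\int|h_T|^2dT\lesssim\|h\|^2$, together with the fact that a Markov kernel increases neither Hellinger distance nor Fisher information.

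Finally, $Dp_\eta Dp_\eta^\top/p_\eta$ is continuous in $\eta$ for almost every $y$, and its norm is at most $Q\bar N$. It is therefore uniformly continuous from $\mathcal K$ into $L^1(\nu)$. With $g\le M$, this gives the last assertion. ∎

By Lemma 2 and (S1),
$$\|\mathbb P^n_{\theta_0}-\mathbb P^n_{\theta_n}\|_{TV}\lesssim\sqrt n\,\|\theta_0-\theta_n\|\to0 .$$
Limits of probabilities may thus be computed under $\mathbb P^n_{\theta_n}$, and we do so from now on.

## S3 Derivatives of the Likelihood

Let $\ell_i(\eta)=\log p_\eta(Y_i)$ and $\eta_i=(\theta_n)_{T_i}$. Choose $a>0$ so small that $\int e^{a|w|^2}N_\eta(w)\,dw$ is bounded on $\mathcal K$, and put
$$Z_i=E\{e^{a|W_i|^2}\mid T_i,Y_i\}\ge1 .$$
By (1) and (A2), for every nonnegative function $\chi$,
$$E\{Z_i\,\chi(T_i)\}\lesssim\int\chi(T)\,dT. \tag{S3}$$

**Lemma 3.** *There is $c>0$ such that $|D^r\ell_i(\eta)|\lesssim(1+\log Z_i)^r$ for $r=1,2,3$ whenever $|\eta-\eta_i|\le c$.*

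*Proof.* For small $c$, the ratio $R=N_\eta(W)/N_{\eta_i}(W)$ satisfies $|\log R|\le a(1+|W|^2)/2$. The conditional law of $W$ given $(T,Y)$ does not involve $g$. Jensen's inequality gives $E_{\eta_i}(R\mid Y)\ge e^{-a/2}Z_i^{-1/2}$, and so
$$E_\eta\{e^{a|W|^2/2}\mid Y\}=\frac{E_{\eta_i}\{e^{a|W|^2/2}R\mid Y\}}{E_{\eta_i}(R\mid Y)}\le e^aZ_i^{3/2}.$$
Integrating the resulting tail bound gives $E_\eta\{(1+|W|^2)^r\mid Y\}\lesssim(1+\log Z_i)^r$.

Each entry of $D^r\ell_i$ is a sum of products of conditional moments of derivatives of $\log N_\eta(W)$. Each term contains at most $r$ such derivatives, and each derivative is at most $C(1+|W|^2)$ in size. ∎

**Lemma 4.** *With high probability, $\|\widehat h\|\le\frac12\sqrt{d/n}\,\log n$ and $\|\widehat h\|_\infty\lessapprox\sqrt{d/n}$. Also with high probability, for all $h\in\mathcal G_n$ with $\|h\|_\infty$ below a fixed constant,*
$$\|n^{-1}\nabla^2\mathcal L(h)+I_n\|_{\rm op}\lessapprox\sqrt{d/n}+\|h\|_\infty. \tag{S4}$$

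*Proof.* Differentiate the identity $\iint g\,p_{\theta_T}\,d\nu\,dT=1$ twice, which the bound $\bar N$ permits. This shows that the score has mean zero and that $E\nabla^2\mathcal L(0)=-nI_n$. By Lemma 2, the eigenvalues of $I_n$ lie between two positive constants. Hence $E\|\widehat h\|^2={\rm tr}(I_n^{-1})/n\lesssim d/n$, and Markov's inequality gives the first claim.

For $z\in\mathcal G_n$, put $\xi_i(z)=D\ell_i(\eta_i)[z_{T_i}]$. Lemmas 1 and 3 and (S3) give
$$|\xi_i(z)|\lesssim\sqrt d\,\|z\|(1+\log Z_i),\qquad E|\xi_i(z)|^{2+r}\lesssim d^{r/2}\|z\|^{2+r}\quad(r=0,1,2). \tag{S5}$$

We use the matrix Bernstein inequality (Tropp, 2012), which includes the scalar case. For independent centered symmetric $d\times d$ matrices $H_i$ with $\|H_i\|\le b$ and $\|EH_i^2\|\le\tau^2$, it states that
$$\Pr\Big\{\Big\|n^{-1}\sum_iH_i\Big\|>x\Big\}\le2d\exp\Big\{-\frac{nx^2}{2\tau^2+2bx/3}\Big\}.$$
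In each application we truncate the summands to $\{Z_i\le n^{10}\}$. By (S3), with high probability this changes no summand, and it changes their means by $O(n^{-2})$.

Let $e\in\mathcal G_n$ represent evaluation of one entry at one grid point, so that $\|e\|\lesssim\sqrt d$. Then $\langle e,\widehat h\rangle=n^{-1}\sum_i\xi_i(I_n^{-1}e)$. Here $\tau^2\lesssim d$ and $b\lessapprox d$. Bernstein's inequality and a union bound over the grid give the second claim.

Let $E_i$ be the map $h\mapsto h_{T_i}$ on $\mathcal G_n$, so that $\|E_i\|^2\lesssim d$, and put $F_i=(1+\log Z_i)^3$. By (S3), $\|E(F_i^rE_i^*E_i)\|\lesssim1$ for $r=1,2$. Both $E_i^*D^2\ell_i(\eta_i)E_i$ and $F_iE_i^*E_i$ therefore satisfy Bernstein's conditions with $\tau^2\lesssim d$ and $b\lessapprox d$. With high probability,
$$\|n^{-1}\nabla^2\mathcal L(0)+I_n\|_{\rm op}\lessapprox\sqrt{d/n},\qquad\Big\|n^{-1}\sum_iF_iE_i^*E_i\Big\|_{\rm op}\lesssim1 .$$
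On this event, Lemma 3 gives, for every $z\in\mathcal G_n$,
$$|\langle\{\nabla^2\mathcal L(h)-\nabla^2\mathcal L(0)\}z,z\rangle|\lesssim\|h\|_\infty\sum_iF_i|E_iz|^2\lesssim n\|h\|_\infty\|z\|^2 .$$
This proves (S4). ∎

## S4 Proof of Result 1

We regard $\pi_n$ as a law for $h=\theta-\theta_n$. Put $r_n=\sqrt{d/n}\,\log n$ and $\mathcal U=\{h\in\mathcal G_n:\|h\|\le r_n\}$. On $\mathcal U$ we have $\|h\|_\infty\lessapprox d/\sqrt n\to0$, so $\theta_n+\mathcal U\subset\Theta_n$ for large $n$.

**Concentration.** We follow the testing argument of Ghosal et al. (2000). If $H(\mathbb P,\mathbb P')\ge\varepsilon$, there is a test of $\mathbb P$ against the Hellinger ball of radius $\varepsilon/2$ about $\mathbb P'$ with both error probabilities at most $e^{-cn\varepsilon^2}$.

Since $\Theta_n$ is bounded, the set $\Theta_n\setminus(\theta_n+\mathcal U)$ is covered by $e^{Cd\log n}$ balls of radius $c'r_n$ centered in that set. By Lemma 2, for small $c'$ the maximum $\varphi$ of the corresponding tests satisfies
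$$E_{\theta_n}\varphi\le e^{Cd\log n-cnr_n^2}\to0,\qquad\sup_{h\notin\mathcal U}E_{\theta_n+h}(1-\varphi)\le e^{-cnr_n^2}.$$

The ball $\{\|h\|\le1/n\}$ has prior mass at least $e^{-Cd\log n}$. By Lemma 2, the uniform mixture of $\mathbb P^n_{\theta_n+h}$ over this ball is within total variation distance $O(n^{-1/2})$ of $\mathbb P^n_{\theta_n}$. Its likelihood ratio is therefore at least $1/2$ with high probability. On that event, the prior integral of $e^{\mathcal L(h)-\mathcal L(0)}$ is at least $\frac12e^{-Cd\log n}$.

By Fubini's theorem, $(1-\varphi)$ times the same integral over $\mathcal U^c$ has expectation at most $e^{-cnr_n^2}$. Since $nr_n^2=d\log^2n$, Markov's inequality gives
$$\pi_n(\mathcal U^c)\le e^{-d}\quad\text{with high probability}. \tag{S6}$$

**Local approximation.** Work on the events of Lemma 4 and (S6), and let $\gamma=N\{\widehat h,(nI_n)^{-1}\}$. A chi-squared tail bound gives $\gamma(\mathcal U^c)\le e^{-d}$. Under $\gamma$, each grid evaluation has variance $O(d/n)$. Lemmas 1 and 4 and the usual bound for Gaussian maxima then give
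$$E_\gamma\|h\|^4\lessapprox(d/n)^2,\qquad E_\gamma\|h\|_\infty^4\lessapprox(d/n)^2. \tag{S7}$$

Let $\gamma^{\mathcal U}$ and $\pi_n^{\mathcal U}$ be the two laws conditioned on $\mathcal U$. The gradient of $\log(d\pi_n^{\mathcal U}/d\gamma^{\mathcal U})$ is
$$\rho(h)=\nabla\mathcal L(h)-\nabla\mathcal L(0)+nI_nh .$$
Integrating (S4) along the segment from $0$ to $h$ gives
$$\|\rho(h)\|\lessapprox n(\sqrt{d/n}+\|h\|_\infty)\|h\| .$$
By (S7), $E_{\gamma^{\mathcal U}}\|\rho\|^2\lessapprox d^2$. This step uses the typical supremum norm under $\gamma$, which is much smaller than its maximum over $\mathcal U$.

By (S4) again, $-\nabla^2\mathcal L\succeq cnI$ throughout $\mathcal U$. A probability measure $\pi$ on a convex body, whose negative log-density has Hessian at least $\kappa I$, satisfies the logarithmic Sobolev and transport inequalities (Bakry and Émery, 1985; Cordero-Erausquin, 2002):
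$${\rm KL}(\gamma'\,\|\,\pi)\le\frac1{2\kappa}E_{\gamma'}\Big\|\nabla\log\frac{d\gamma'}{d\pi}\Big\|^2,\qquad W_2^2(\gamma',\pi)\le\frac2\kappa\,{\rm KL}(\gamma'\,\|\,\pi).$$
Here $W_2$ is the quadratic Wasserstein distance. It follows that ${\rm KL}(\gamma^{\mathcal U}\|\pi_n^{\mathcal U})\lessapprox d^2/n$.

Pinsker's inequality bounds the total variation distance between the conditioned laws by a quantity $\lessapprox d/\sqrt n$. The transport inequality bounds the distance between their means by a quantity $\lessapprox d/n$. Removing the conditioning adds $O(e^{-d/2})$ to each bound, because both laws have bounded second moments. Result 1 now follows from (S1). ∎

## S5 Proof of Result 2

Call a family of real functionals *regular* if, with common constants,
$$\|\dot\psi\|\le C,\qquad|\psi(\theta)-\psi(\theta_0)-\langle\dot\psi,\theta-\theta_0\rangle|\le C\|\theta-\theta_0\|^2\quad\text{for }\|\theta-\theta_0\|\le c,$$
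and the projection $\dot\psi_n$ of $\dot\psi$ onto $\mathcal G_n$ has norm at least $c$.

**Coverage for a regular family.** Consider a regular family with at most $n^C$ members. Let $\zeta\sim N(0,I_n^{-1})$ on $\mathcal G_n$, and let $F_n$ be the distribution function of $\max_\psi|\langle\dot\psi_n,\zeta\rangle|$. The variances of these Gaussian variables are bounded above and below. Nazarov's inequality (Chernozhukov et al., 2017, Lemma A.1) gives
$$\sup_x\{F_n(x+\varepsilon)-F_n(x)\}\lesssim\varepsilon\sqrt{\log n}. \tag{S8}$$

By regularity, Result 1 and (S1), with high probability and uniformly over $\psi$ and $h\in\mathcal U$,
$$\sqrt n\{\psi(\theta_n+h)-\psi(\bar\theta)\}=\sqrt n\langle\dot\psi_n,h-\widehat h\rangle+O(\delta_n), \tag{S9}$$
$$\sqrt n\{\psi(\bar\theta)-\psi(\theta_0)\}=n^{-1/2}\sum_i\xi_i(I_n^{-1}\dot\psi_n)+O(\delta_n). \tag{S10}$$
Result 1, (S6), (S8) and (S9) show that the posterior distribution function of $\sqrt n\max_\psi|\psi(\theta)-\psi(\bar\theta)|$ is uniformly within $o_P(1)$ of $F_n$.

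For (S10) we use Proposition 2.1 of Chernozhukov et al. (2017). Consider independent, identically distributed centered vectors in $\mathbb R^N$. Suppose each coordinate $\xi$ has variance at least $c$ and satisfies $E|\xi|^{2+r}\le b^r$ for $r=1,2$ and $Ee^{|\xi|/b}\le2$. Then their normalized sum and the Gaussian vector with the same covariance assign probabilities to rectangles that differ by at most $C\{b^2\log^7(Nn)/n\}^{1/6}$.

By (S3) and (S5), these conditions hold with $b=C\sqrt d$, so the error tends to zero. The covariance of the sum in (S10) is that of the variables $\langle\dot\psi_n,\zeta\rangle$. Hence the sampling distribution function of $\sqrt n\max_\psi|\psi(\bar\theta)-\psi(\theta_0)|$ is also uniformly within $o(1)$ of $F_n$.

For each small $\varepsilon>0$, the scaled posterior quantile lies between $F_n^{-1}(1-\alpha-\varepsilon)$ and $F_n^{-1}(1-\alpha+\varepsilon)$ with high probability. These two numbers are deterministic, so the coverage tends to $1-\alpha$. They are also $O(\sqrt{\log n})$. By (S8), the conclusion is unchanged if either scaled maximum is altered by $o_P(1/\sqrt{\log n})$.

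**Eigenvalues.** Let $R_k$ equal $(\lambda_k-\Gamma_0)^{-1}$ on $\phi_k^\perp$ and zero on $\phi_k$. By (A4), $\|R_k\|_{\rm op}\le M$ and $\lambda_k\ge1/M$. For a small self-adjoint perturbation $D$ of $\Gamma_0$, the perturbed eigenvalue and eigenfunction are (Kato, 1976)
$$\lambda_k+\langle\phi_k,D\phi_k\rangle+O(\|D\|^2),\qquad\phi_k+R_kD\phi_k+O(\|D\|^2),$$
with the second remainder in $L^2$. Thus $\lambda_k$ has gradient $\phi_k\otimes\phi_k$. The gradient of $\langle u,\phi_k\rangle$ is ${\rm sym}(R_ku\otimes\phi_k)$, where ${\rm sym}$ denotes the symmetric part.

Since $\lambda_k\phi_k=E(\langle\widetilde X,\phi_k\rangle\widetilde X)$, we have $\|\phi_k\|_{H^s}\lesssim1$. The projection of $\phi_k\otimes\phi_k$ onto $\mathcal G_n$ therefore has norm tending to one. The eigenvalues form a regular family, which proves part 3.

**Bands.** For a variate $p$ and a time $t$, define $u$ with entries in $\mathcal S_j$ by
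$$\langle u,f\rangle=2^{-j/2}(\Pi_jf)^{(p)}(t).$$
The spline inequality gives $\|u\|\lesssim1$. Some B-spline has value at least $1/4$ at $t$ and norm $O(2^{-j/2})$, so also $\|u\|\gtrsim1$. The functionals $\langle u,\mu\rangle$ are therefore regular.

For $\langle u,\phi_k\rangle$, it remains to bound the projected gradient below. We have $\|\Pi_jf\|_\infty\lesssim\sum_l2^{l/2}\|\Delta_lf\|\lesssim\|f\|_{H^s}$, and hence
$$|\langle u,\phi_k\rangle|+\|\Gamma_0u\|\lesssim2^{-j/2}.$$
The identity $\lambda_kR_ku=u-\langle u,\phi_k\rangle\phi_k+R_k\Gamma_0u$ gives $R_ku=u/\lambda_k+o(1)$. Since $L-j\to\infty$, the gradient is within $o(1)$ of
$$\lambda_k^{-1}\,{\rm sym}(u\otimes\Pi_{L-j}\phi_k).$$
This kernel belongs to $\mathcal G_n$. Its norm is bounded below, because $\|{\rm sym}(x\otimes y)\|^2\ge\|x\|^2\|y\|^2/2$. All these estimates are uniform in $p$ and $t$.

Apply the coverage statement with $t$ ranging over a grid of mesh $n^{-2}$. For a function in $\mathcal S_j$, the supremum is at most $1+O(2^j/n^2)$ times the maximum on this grid. This proves part 1. Under the condition of part 2, the bias multiplied by $\sqrt n\,2^{-j/2}$ is $o(1/\sqrt{\log n})$, which proves that part. ∎

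## S6 Proof of Result 3

**Limit law.** Lemma 2 gives $0<v<\infty$. The variance of the sum in (S10) is
$$\langle\dot\psi_n,I_n^{-1}\dot\psi_n\rangle=\sup_{0\ne h\in\mathcal G_n}\frac{\langle\dot\psi,h\rangle^2}{I_{\theta_n}(h,h)} .$$
By Lemmas 1 and 2, $I_{\theta_n}(h,h)/I_{\theta_0}(h,h)\to1$ uniformly in $h$. The projections onto $\mathcal G_n$ converge strongly to the identity, so this variance tends to $v$. Lyapunov's condition follows from (S5) and $d/n\to0$. Equations (S10) and (S9), with Result 1, give the two limit laws.

**Lower bound.** Call $h=(\mu_h,V_h,\Gamma_h)$ *admissible* if $\mu_h$ and $\Gamma_h$ have polynomial entries and $V_h(t)$ agrees with $\Gamma_h(t,t)$ in the entries that the model retains. Such a direction leaves $\Sigma_\epsilon$ unchanged.

Admissible directions are dense in $\mathcal G$. To see this, take a continuous triple $(\mu,V,\Gamma)$ and an even, continuous, compactly supported function $\chi$ with $\chi(0)=1$. With $\bar t=(t+t')/2$, the kernel
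$$\Gamma(t,t')+\chi\{(t-t')/x\}\,\{V(\bar t)-\Gamma(\bar t,\bar t)\}$$
has diagonal $V$ and converges to $\Gamma$ in $L^2$ as $x\to0$. Approximating this kernel and $\mu$ uniformly by polynomials, and symmetrizing the kernel, proves density. We may therefore restrict (2) to admissible $h$.

Fix such an $h\ne0$. Let $D$ be the kernel of the orthogonal projection onto a finite-dimensional polynomial space containing the range of $\Gamma_h$. For $\tau>0$ and $|x|$ sufficiently small relative to $\tau$, the pair
$$\mu_0+x\mu_h,\qquad\Gamma_0+\tau D+x\Gamma_h$$
is the mean and covariance of a Gaussian process. For small $\tau$, its parameter $\theta^\tau+xh$ lies in $\mathcal N_\varepsilon\cap\Theta$.

This one-parameter model has smooth densities with a common support and, by Lemma 2, continuous positive information. It is therefore differentiable in quadratic mean (van der Vaart, 1998, Lemma 7.6). The local asymptotic minimax theorem (van der Vaart, 1998, Theorem 8.11) bounds the limiting maximal risk below by the information bound of the submodel,
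$$\langle\dot\psi(\theta^\tau),h\rangle^2/I_{\theta^\tau}(h,h).$$
The gradient is continuous at $\theta_0$ by (A4), and the information is continuous by Lemma 2. Let $\tau\to0$, and then take the supremum over admissible $h$. ∎

## S7 Proof of Result 4

The factor $g$ depends only on observed data, so it cancels from the conditional law of $(X,W)$ given $(T,Y)$. The construction in Section 3.4 therefore gives the true conditional law when $\theta=\theta_0$.

The conditional variance of the target given $W$ is positive at $\theta_0$, because the target has positive variance and $\Sigma_\epsilon\succ0$. For almost every fixed $(T,Y)$, the predictive law depends on finitely many values of $\theta$. By Scheffé's lemma, it is continuous in total variation in those values at $\theta_0$.

By Lemma 1 and (S6), the posterior concentrates on a set on which $\|\theta-\theta_0\|_\infty\to0$. Bounded convergence over the new subject's data, followed by convexity of total variation, completes the proof. ∎
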